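\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
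\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universal Julia sets]{Universal Julia sets and the failure of uniform perfectness in complex and $p$-adic dynamics of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Julia sets are uniformly perfect for all complex rational functions of degree $>1$, and for all non-archimedean ones without potentially good reduction. We show that this fails robustly in every higher dimension. For all $k,d\ge2$, there is a non-empty open set of endomorphisms of $\bP^k(\bC)$ of degree $d$ whose Julia set is an expanding Cantor set having \emph{every} non-empty closed subset of $\bC^k$ as a weak tangent. The same holds over $\bQ_p$ in all large degrees. These Julia sets have lower dimension zero and full Assouad dimension, while their box dimension can be arbitrarily small.
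\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(F,K)$ be either $(\bC,\bC)$ or $(\bQ_p,\bC_p)$ for a prime $p$. We equip $K^k$ with the Euclidean norm in the first case and with the maximum norm in the second. Let $\nu$ be the Hausdorff dimension of $F$, so that $\nu=2$ for $\bC$ and $\nu=1$ for $\bQ_p$. The upper box dimension is denoted by $\dimB$.

\subsection{Uniformly perfect sets and weak tangents}
A perfect compact set $J\subset F^k$ is \emph{uniformly perfect} if there is $c>0$ such that, for all $x\in J$ and $0<r<\diam J$, some $y\in J$ satisfies $cr\le\|y-x\|\le r$. Equivalently, the round annuli separating $J$ have bounded moduli.

Closed sets $E_j\subset F^k$ converge to $E$ if every point of $E$ is a limit of points $v_j\in E_j$, and every subsequential limit of points $v_j\in E_j$ lies in $E$. This convergence is metrizable. A \emph{weak tangent} of $J$ is a non-empty set of the form
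\[
 \lim_{j\to\infty}t_j^{-1}(J-x_j),\qquad x_j\in F^k,\quad t_j\in F^*,\quad t_j\to0 .
\]

\begin{definition}
A compact set $J\subset F^k$ is \emph{universal} if every non-empty closed subset of $F^k$ is a weak tangent of $J$.
\end{definition}

A universal set has $\{0\}$ as a weak tangent, so it is not uniformly perfect and its lower dimension is $0$. It also has $F^k$ as a weak tangent, so it is not porous and its Assouad dimension is $k\nu$. See \cite{Fraser} for these dimensions. Sets with very large collections of tangents were constructed by Chen--Rossi \cite{CR}.

\subsection{Julia sets in several variables}
Let $\End_d^k(F)$ be the space of endomorphisms of $\bP^k$ of algebraic degree $d\ge2$ defined over $F$, with the topology coming from $F$. The \emph{Julia set} of $f\in\End^k_d(F)$ is $J(f):=\supp\mu_f$, where
\begin{equation}\label{eq:mu}
 \mu_f=\lim_{n\to\infty}d^{-kn}(f^n)^*m
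\end{equation}
is the equilibrium measure. Over $\bC$, $m$ is any smooth probability measure on $\bP^k(\bC)$ (see \cite{DS}). Over $\bQ_p$, $m$ is the Dirac mass at the Gauss point of the Berkovich projective space over $\bC_p$ (see \cite{CL}).

For $k=1$, the complex Julia set is always uniformly perfect, by Eremenko \cite{Eremenko}, Hinkkanen \cite{Hinkkanen} and Ma\~n\'e--da Rocha \cite{MR}. Okuyama \cite{Okuyama} proved the same for the Berkovich Julia set of any rational function without potentially good reduction. Uniform perfectness is also known for the fiberwise Julia sets of fibered rational maps \cite{Sumi}, for the Julia sets of uniformly quasiregular maps \cite{FN}, and for all self-affine sets other than points \cite{XYS}. Stankewitz \cite{Stankewitz} proved it for attractors of finitely generated conformal systems in $\bC$, and gave an analytic counterexample when conformality is dropped. For dimension gaps produced by bi-Lipschitz systems, see \cite{BBFLX}.

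Our complex examples lie in the simplest part of the parameter space. For a bounded convex domain $U\subset\bC^k$, let $\cS(U)$ be the set of $f\in\End_d^k(\bC)$ such that $f^{-1}(\overline U)\subset U$ and $\overline U$ contains no critical value of $f$. We call the open set $\cS_d^k:=\bigcup_U\cS(U)$ the \emph{shift locus}. For $f\in\cS^k_d$, the set $J(f)$ is a Cantor set on which $f$ is uniformly expanding and conjugate to the full shift on $d^k$ symbols.

\subsection{The principal results}
An expanding Cantor Julia set in $\bC$ is Ahlfors regular, and its small pieces are copies of large ones up to bounded distortion. In several variables, the small pieces of one Julia set can take every shape.

\begin{mainth}\label{th:complex}
For all $k\ge2$, $d\ge2$ and $\sigma>0$, there is a non-empty open subset of $\cS_d^k\subset\End^k_d(\bC)$ on which $J(f)$ is universal and $\dimB J(f)<\sigma$. In particular, these Julia sets are neither uniformly perfect nor porous.
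\end{mainth}

The conclusion holds for every map in the open set. We deduce it from the next result, which shows that the phenomenon appears as soon as two kinds of cycles coexist. The multipliers of a cycle are the eigenvalues of the derivative of the return map. A polynomial automorphism of $F^k$ is \emph{tame} if it is a composition of affine automorphisms and of maps $z\mapsto z+P(z_1,\dots,z_{k-1})e_k$.

\begin{mainth}\label{th:dense}
Let $k,d\ge2$ and $f_0\in\cS_d^k$. Suppose that $J(f_0)$ contains
\begin{itemize}
\item a cycle whose multipliers all have the same modulus, and
\item a cycle having two multipliers $\chi,\chi'$ with $|\chi'|>|\chi|^2$.
\end{itemize}
If $k\ge3$, suppose that both cycles are fixed points. Then $f_0$ lies in the closure of an open set $\cO\subset\cS^k_d$ such that, for every $f\in\cO$,
\begin{enumerate}
\item the family of weak tangents of $J(f)$ is invariant under all tame automorphisms of $\bC^k$, and it contains $\bC^k$;
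\item if $\dimB J(f)<1$, then $J(f)$ is universal.
\end{enumerate}
\end{mainth}

The first cycle obstructs domination of the derivative cocycle, and the second obstructs bunching. In Section \ref{sec:up} we check that either of these two classical properties forces uniform perfectness. It follows that the quasisymmetry class of $J(f)$ can change within a component of $\cS_d^k$.

Okuyama's theorem fails in the same strong way.

\begin{mainth}\label{th:padic}
For every prime $p$ and every $k\ge2$ there is $d_0$ with the following property. For all $d\ge d_0$ and $\sigma>0$, there is a non-empty open subset of $\End_d^k(\bQ_p)$ on which the Berkovich Julia set $J(f)$ is a universal Cantor subset of $\bQ_p^k$ with $\dimB J(f)<\sigma$. In particular, these maps have no potentially good reduction, and their Julia sets are not uniformly perfect.
\end{mainth}

All three results come from one criterion, Theorem \ref{th:criterion} in Section \ref{sec:universal}. Its idea is as follows. We pull a tiny window on $J(f)$ back along the second cycle until its thickness is the square of its length. At these proportions, further inverse branches bend the window by a quadratic shear. Branches built near the first cycle then make the window round again without more bending. Hence the weak tangents are invariant under a shear and under the affine group, and therefore under all tame automorphisms.

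\section{Background}\label{sec:background}

From now on $k\ge2$. For $A\in\GL_k(K)$, set
\[
 \kappa(A):=\|A\|\,\|A^{-1}\|,\qquad \beta(A):=\|A\|^2\|A^{-1}\|\ \ (\ge\|A\|).
\]
Both functions are submultiplicative.

\subsection{Nonlinearity}
For an analytic map $g$ with $Dg(x)$ invertible, define the quadratic map
\[
 \Gamma_g(x)(v):=\tfrac12Dg(x)^{-1}D^2g(x)(v,v).
\]
For a quadratic map $\Gamma$, put $\|\Gamma\|:=\sup_{v\ne0}\|\Gamma(v)\|/\|v\|^2$ and $(A^*\Gamma)(v):=A^{-1}\Gamma(Av)$. Then
\begin{equation}\label{eq:chain}
 \Gamma_{\psi\circ g}(x)=\Gamma_g(x)+Dg(x)^*\Gamma_\psi(g(x)),\qquad\|A^*\Gamma\|\le\beta(A)\|\Gamma\|.
\end{equation}
A \emph{flag} is a pair $(v,\ell)$ of a non-zero vector and a non-zero linear form with $\ell(v)=0$. We call $\Gamma$ \emph{non-radial} if $\ell(\Gamma(v))\ne0$ for some flag.

Suppose that analytic maps $\psi_j$ converge uniformly near $x$ to a map with invertible derivative at $x$. Let $x_j\to x$, and let $L_j\to0$ be invertible matrices with $\beta(L_j)$ bounded. Taylor's formula gives
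\begin{multline}\label{eq:taylor}
 \bigl(D\psi_j(x_j)L_j\bigr)^{-1}\bigl(\psi_j(x_j+L_jv)-\psi_j(x_j)\bigr)\\
 =v+\bigl(L_j^*\Gamma_{\psi_j}(x_j)\bigr)(v)+O(\|L_j\|)
\end{multline}
uniformly on bounded subsets of $K^k$. If $\beta(L_j)\to0$, the right side tends to $v$.

\subsection{Cantor systems}
Let $U$ be a bounded convex domain in $\bC^k$, or the closed unit polydisk in $\bC_p^k$. A \emph{Cantor system} is a finite family of at least two injective analytic maps $g_i:U\to U$, defined over $F$, with invertible derivatives and pairwise disjoint images. We require $g_i(U)\Subset U$ in the complex case, and Lipschitz constants $<1$ in the $p$-adic case.

For a word $u=i_1\cdots i_n$, write $|u|=n$ and $g_u=g_{i_1}\circ\dots\circ g_{i_n}$. The diameter of $g_u(U)$ tends to $0$ exponentially in $|u|$; over $\bC$ this follows from the Schwarz lemma. Each non-empty word $u$ has a unique fixed point $x_u$. The attractor $J=\bigcap_n\bigcup_{|u|=n}g_u(U)$ is a Cantor subset of $F^k$, and
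\begin{equation}\label{eq:inv}
 g_u^{-1}(J)=J\quad\text{for every word }u.
\end{equation}
If the system consists of $d^k$ inverse branches of $f\in\End^k_d(F)$, then $J=J(f)$ by \eqref{eq:mu}. This applies to every $f\in\cS(U)$.

\begin{lemma}\label{lem:transfer}
Let $x_j,x_j'\in F^k$ and $L_j,L_j'\in\GL_k(F)$, with $L_j\to0$ and $L_j^{-1}(J-x_j)\to E\ne\emptyset$. Suppose that, for some words $u_j$, the maps
\[
 \Psi_j(v):=(L_j')^{-1}\bigl(g_{u_j}(x_j+L_jv)-x_j'\bigr)
\]
converge uniformly on bounded subsets of $K^k$ to a polynomial automorphism $\Psi$. Then $(L_j')^{-1}(J-x_j')\to\Psi(E)$.
\end{lemma}

\begin{proof}
Write $E_j=L_j^{-1}(J-x_j)$ and $E_j'=(L_j')^{-1}(J-x_j')$. The distance from $x_j$ to $J$ tends to $0$, so $\Psi_j$ is eventually defined on each bounded set. By \eqref{eq:inv}, $\Psi_j^{-1}(E_j')=E_j$. Thus each point of $\Psi(E)$ is a limit of points of $E_j'$.

Conversely, let $v_j'\in E_j'$ tend to $v'$ along a subsequence. By the Cauchy estimates, $\Psi^{-1}\circ\Psi_j-\mathrm{id}$ is eventually small and $\frac12$-Lipschitz on any given ball. The contraction principle gives $v_j\to\Psi^{-1}(v')$ with $\Psi_j(v_j)=v_j'$. Then $v_j\in E_j$, and so $v'\in\Psi(E)$.
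\end{proof}

\subsection{Linearization}\label{sec:lin}
Let $w$ be a non-empty word and $A=Dg_w(x_w)$. The eigenvalues of $A$ have absolute value $<1$. They are \emph{non-resonant} if none of them is a product of two or more of them, repetitions allowed. This is an open condition.

If the eigenvalues are distinct and non-resonant, Poincar\'e's theorem gives a unique analytic germ $h$ with
\[
 h(x_w)=0,\qquad Dh(x_w)=I,\qquad h\circ g_w=A\circ h
\]
(see \cite{HY} for the $p$-adic case). It is defined over $F$, and over $\bC$ it depends holomorphically on parameters. The formula $h=A^{-n}\circ h\circ g_w^n$ extends it to an analytic embedding of $U$.

\begin{definition}
A word $e$ is \emph{pinched} if the eigenvalues $\alpha_1,\dots,\alpha_k$ of $Dg_e(x_e)$ are non-resonant and satisfy $|\alpha_1|>\dots>|\alpha_k|$ and $|\alpha_k|<|\alpha_1|^2$.
\end{definition}

This is again an open condition. The $\alpha_i$ lie in $F$, because their absolute values are distinct.

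\section{A steering property}\label{sec:steering}

We introduce an open condition under which the derivatives of a Cantor system can be prescribed almost at will. Let $G:=\GL_k(F)/\{s^3I:s\in F^*\}$, and write $[A]$ for the class of $A$. Over $\bC$ this group is $\PGL_k(\bC)$; the cubes matter only over $\bQ_p$. Set $Q:=4$ if $F=\bC$ and $Q:=p^2$ if $F=\bQ_p$. Then
\[
 \Omega:=\{[A]:\kappa(A)\le Q\}
\]
is a compact neighborhood of $1$, and it generates $G$ by the Cartan decomposition.

\begin{lemma}\label{lem:V}
There is an open neighborhood $V$ of $1$ in $G$, on which $\kappa<2$, such that $G$ is the only closed subgroup meeting $VV\omega$ for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $F=\bC$. By \cite[Theorem 2.1]{BG}, there is a neighborhood of $1$ in which elements whose logarithms generate the real Lie algebra of $G$ generate a dense subgroup. Take finitely many $\omega\in\Omega$ in the interior of this neighborhood whose logarithms form a real basis. This property persists under small perturbations, so any small $V$ works.

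Let $F=\bQ_p$. The image $P\subset\Omega$ of $I+p^2M_k(\bZ_p)$ is an open, topologically finitely generated pro-$p$ group. Its Frattini subgroup $V$ is therefore open \cite[Chapters 1 and 5]{DDMS}. If a closed subgroup $H$ meets every $V\omega$, then $V(H\cap P)=P$. Hence $H\supset P\supset V$, so $H\supset\Omega$ and $H=G$.
\end{proof}

Fix this $V$. Fix $\varepsilon_0\in(0,\frac18)$ such that $[A]\in V$ whenever $A\in\GL_k(F)$ and $\|A-I\|\le e^{4\varepsilon_0}-1$.

\begin{definition}\label{def:steering}
A finite set $\cW$ of non-empty words is a \emph{steering family} if there are a closed ball $B\subset U$ centered in $F^k$ and constants $0<b<\frac12$ and $0<C<\varepsilon_0/\diam B$ such that the following hold, where $B_F:=B\cap F^k$.
\begin{itemize}
\item[(S1)] For $w\in\cW$ and $x,y\in B$, we have $g_w(x)\in\inte B$, $\beta(Dg_w(x))\le b$, and
\begin{gather*}
 \|Dg_w(x)^{-1}Dg_w(y)-I\|\le C\|y-x\|,\\
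 \|Dg_w(x)^{-1}(g_w(y)-g_w(x))-(y-x)\|\le C\|y-x\|^2 .
\end{gather*}
\item[(S2)] For each $\omega\in\Omega$ there is $w\in\cW$ with $[Dg_w(x)]\in V\omega$ for all $x\in B_F$.
\item[(S3)] There are $w,w'\in\cW$ and a flag $(v_0,\ell_0)$ over $F$, with $\|v_0\|=\|\ell_0\|=1$, such that
\[
 \bigl|\ell_0\bigl(\Gamma_{g_w}(x)(v_0)-\Gamma_{g_{w'}}(x)(v_0)\bigr)\bigr|>4bC\quad\text{for all }x\in B_F .
\]
\end{itemize}
\end{definition}

A steering family remains one after a small perturbation of the system, with slightly larger $b$ and $C$. This follows from the Cauchy estimates and the compactness of $\Omega$ and $B_F$. In the rest of this section, $\cW$ is a steering family. A \emph{$\cW$-word} is a concatenation of its members.

\begin{lemma}\label{lem:distortion}
Let $u$ be a $\cW$-word and let $x,y\in B$.
\begin{enumerate}
\item Suppose that $y=x+Lv$ with $L$ invertible and $\delta:=C\beta(L)\|v\|\le\frac18$. Then $g_u(y)=g_u(x)+Dg_u(x)Lv'$ with $\|v'-v\|\le8\delta\|v\|$.
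\item $\|Dg_u(x)^{-1}Dg_u(y)-I\|\le e^{4\varepsilon_0}-1$ and $\|\Gamma_{g_u}(x)\|\le2C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_n$ be the composition of the first $n$ maps $g_w$ applied in $g_u$. Put $L_n=D\psi_n(x)L$, and write $\psi_n(y)-\psi_n(x)=L_nv_n$. By (S1),
\begin{equation}\label{eq:cauchy}
 \|v_{n+1}-v_n\|\le C\beta(L_n)\|v_n\|^2\le2^{-n}C\beta(L)\|v_n\|^2 .
\end{equation}
By induction, $\|v_n-v\|\le8\delta\|v\|$ and $\|v_n\|\le2\|v\|$. This proves (1).

For (2), take $L=I$ and put $R_n=L_n^{-1}D\psi_n(y)$. If $g$ is the next map, then
\[
 R_{n+1}R_n^{-1}=L_n^{-1}Dg(\psi_n(x))^{-1}Dg(\psi_n(y))L_n .
\]
This differs from $I$ by at most $C\beta(L_n)\|v_n\|\le2^{1-n}\varepsilon_0$, which gives the first bound. The second follows from \eqref{eq:chain}, since (S1) implies $\|\Gamma_{g_w}\|\le C$ on $B$.
\end{proof}

The next lemma is a version of the covering argument by which Fakhari--Nassiri--Rajabzadeh \cite{FNR} produce quasi-conformal orbits.

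\begin{lemma}\label{lem:greedy}
For $x\in B_F$ and $L\in\GL_k(F)$, there are arbitrarily long $\cW$-words $u$ with $\kappa(Dg_u(x)L)\le Q$.
\end{lemma}

\begin{proof}
Suppose $\kappa(L)>Q$. Write $L=O\diag(s_i)O'$ with linear isometries $O,O'$ and $|s_1|\ge\dots\ge|s_k|$. Let $M=O\diag(m_i)O^{-1}$, where $|m_i|=\min\{1,|s_1|/(Q|s_i|)\}$. Then $[M]\in\Omega$ and $\kappa(ML)=\kappa(L)/Q$. By (S2), some $w\in\cW$ satisfies $\kappa(Dg_w(x)L)\le\kappa(L)/2$. Now apply any long $\cW$-word first, and then repeat this step.
\end{proof}

Fix $\theta\in F^*$ with $|\theta|<1$. Call $Y\subset B_F\times\GL_k(F)$ \emph{invariant} if it is non-empty, closed, and mapped into itself by
\[
 (x,A)\mapsto(x,\theta^{\pm1}A)\quad\text{and}\quad(x,A)\mapsto(g_w(x),Dg_w(x)A)\quad(w\in\cW).
\]

\begin{proposition}\label{prop:linear}
For every invariant set $Y$ there is $x\in B_F$ with the following property. For each $A\in\GL_k(F)$ there is $s\in F^*$ such that $(x,s^3MA)\in Y$ for all $M\in\SL_k(F)$.
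\end{proposition}

\begin{proof}
By Lemma \ref{lem:greedy}, every invariant set meets the compact set $B_F\times\{A:\kappa(A)\le Q,\ |\theta|\le\|A\|\le1\}$. By Zorn's lemma, $Y$ contains a minimal invariant set $Y_0$. Right multiplication by $\GL_k(F)$ permutes the minimal invariant sets, and two of them are equal or disjoint. So the stabilizer $H$ of $Y_0$ is a closed subgroup containing $\theta I$, and
\begin{equation}\label{eq:fiber}
 (y,A),(y,A')\in Y_0\quad\Longrightarrow\quad A^{-1}A'\in H .
\end{equation}

We claim that $H$ maps onto $G$. Translating $Y_0$ only conjugates $H$, so for this claim we may assume that $Y_0$ contains a point $(x,I)$. By Lemma \ref{lem:greedy}, there are $\cW$-words $u_j$ with $|u_j|\to\infty$ and integers $n_j$ such that
\[
 \bigl(g_{u_j}(x),\theta^{n_j}Dg_{u_j}(x)\bigr)\to(y,A)\in Y_0 .
\]
Let $w\in\cW$, and apply the same words to $(g_w(x),Dg_w(x))\in Y_0$. By Lemma \ref{lem:distortion}(2), a subsequence converges to $(y,ARDg_w(x))$ with $[R]\in V$. Thus $RDg_w(x)\in H$ by \eqref{eq:fiber}. By (S2), the image of $H$ in $G$ meets every $VV\omega$. This image is closed, because the group of cubes in $F^*$ is compact modulo $\theta^{3\bZ}$. Lemma \ref{lem:V} now proves the claim.

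Taking commutators, we get $H\supset\SL_k(F)$. For any $(x,A_0)\in Y_0$ we have $\{x\}\times A_0H\subset Y$, and the assertion follows.
\end{proof}

\section{A universality property}\label{sec:universal}

\begin{mainth}\label{th:criterion}
Let $J\subset F^k$ be the attractor of a Cantor system which has a steering family and a pinched word. Then the family of weak tangents of $J$ is invariant under all tame automorphisms of $F^k$, and it contains $F^k$. If moreover $\dimB J<\nu/2$, then $J$ is universal.
\end{mainth}

\begin{proof}
Let $\cW$ and $B$ be as in Definition \ref{def:steering}. Let $e$ be the pinched word, let $\alpha_1,\dots,\alpha_k$ be its eigenvalues, and put
\[
 \theta:=\alpha_k/\alpha_1^2,\qquad\text{so that }|\theta|<1 .
\]
Let $u_0$ be a power of a member of $\cW$, so high that $g_{u_0}(J)\subset\inte B$.

Let $\cT$ be the family of all non-empty limits of sets $L_j^{-1}(J-x_j)$, where $x_j\in F^k$, $L_j\in\GL_k(F)$ and $\beta(L_j)\to0$. It contains all weak tangents and is invariant under affine automorphisms. By a diagonal argument, every non-empty limit of members of $\cT$ belongs to $\cT$.

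\subsection*{(i) Making the window round}
Let $E\in\cT$. Let $Y_E$ be the set of $(x,A)\in B_F\times\GL_k(F)$ such that
\begin{equation}\label{eq:YE}
 AE=\lim_{j\to\infty}\theta^{-n_j}(J-x_j)\quad\text{for some }x_j\to x\text{ in }F^k\text{ and }n_j\to\infty .
\end{equation}
We claim that $Y_E$ is invariant. It is closed by a diagonal argument, and it is preserved by the required maps by \eqref{eq:taylor} and Lemma \ref{lem:transfer}.

To see that it is non-empty, write $E=\lim L_j^{-1}(J-x_j)$ with $\beta(L_j)\to0$. We may assume that $x_j$ converges, necessarily to a point of $J$. Applying $g_{u_0}$, with \eqref{eq:taylor} and Lemma \ref{lem:transfer}, we may assume that the limit lies in $\inte B$. By Lemma \ref{lem:greedy}, choose $\cW$-words $u_j$ such that $L_j':=Dg_{u_j}(x_j)L_j$ satisfies $\kappa(L_j')\le Q$. Then $L_j'\to0$. Lemmas \ref{lem:distortion}(1) and \ref{lem:transfer} give
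\[
 (L_j')^{-1}\bigl(J-g_{u_j}(x_j)\bigr)\to E .
\]
Along a subsequence, $g_{u_j}(x_j)\to x$ and $\theta^{-n_j}L_j'\to A\in\GL_k(F)$ for suitable $n_j\to\infty$. So $(x,A)\in Y_E$, and the claim holds.

Proposition \ref{prop:linear} shows that $Y_E$ contains a pair $(x,s^3I)$. Hence \emph{$\cT$ is exactly the family of weak tangents of $J$.}

\subsection*{(ii) Branches that bend}
Compose the linearization of $g_e$ with a linear map. This gives an embedding $h$ of $U$, defined over $F$, such that $h(x_e)=0$ and $h\circ g_e=\Lambda\circ h$, where $\Lambda=\diag(\alpha_1,\dots,\alpha_k)$. We claim that there are words $u_m$ ($m\ge1$) such that the germs $\psi_m:=g_{u_m}\circ h^{-1}$ at $0$ satisfy
\begin{equation}\label{eq:tau}
 \beta(D\psi_m(0))\to0,\qquad\tau_m:=e_k^*\bigl(\Gamma_{\psi_m}(0)(e_1)\bigr)\to\tau\ne0 .
\end{equation}

Let $\psi_0=g_{u_0}\circ h^{-1}$. Apply Proposition \ref{prop:linear} to the smallest invariant set containing $(\psi_0(0),D\psi_0(0))$. We obtain a $\cW$-word $u$ such that, for $\psi:=g_u\circ\psi_0$, the flag
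\[
 (v,\ell):=\bigl(D\psi(0)e_1,\ e_k^*\circ D\psi(0)^{-1}\bigr)
\]
is as close as we wish to $(v_0,\ell_0)$, up to scalar multiples. We take it so close that, after normalization, it satisfies the inequality in (S3).

Let $w,w'$ be as in (S3), and put $y=\psi(0)\in B_F$. By \eqref{eq:chain} and Lemma \ref{lem:distortion}(2), the quadratic maps $\Gamma_{g_w^m\circ g_w}(y)$ and $\Gamma_{g_w^m\circ g_{w'}}(y)$ converge as $m\to\infty$. Their limits $\Gamma,\Gamma'$ lie within $2bC$ of $\Gamma_{g_w}(y)$ and $\Gamma_{g_{w'}}(y)$, respectively. So $\ell(\Gamma(v)-\Gamma'(v))\ne0$. By \eqref{eq:chain}, this number is the difference between the values of $\tau$ for the two choices $u_m=w^mwuu_0$ and $u_m=w^mw'uu_0$. One of these values is therefore non-zero. For both choices, $\beta(D\psi_m(0))=O(b^m)$. This proves \eqref{eq:tau}.

\subsection*{(iii) Invariance under a quadratic shear}
Put $S_\tau(z):=z+\tau z_1^2e_k$. We show that $S_\tau(E)\in\cT$ for every $E\in\cT$.

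Let $x$ be the point given by Proposition \ref{prop:linear} for $Y_E$. Take $A=Dh(x)^{-1}$, the corresponding $s$, and $M=A\diag(s^{-1},1,\dots,1,s)A^{-1}$. Then $s^3MA=A\Delta$, where
\[
 \Delta:=\diag(s^2,s^3,\dots,s^3,s^4)
\]
commutes with $S_\tau$. By \eqref{eq:YE}, there are $x_j\to x$ and $n_j\to\infty$ such that
\[
 L_j^{-1}(J-x_j)\to\Delta E,\qquad L_j:=\theta^{n_j}A .
\]
Apply $g_e$ exactly $n_j$ times. Uniformly for bounded $v$,
\[
 h\circ g_e^{n_j}(x_j+L_jv)=y_j+D_j(v+o(1)),
\]
where $y_j:=\Lambda^{n_j}h(x_j)\to0$ and $D_j:=(\theta\Lambda)^{n_j}\to0$.

By the choice of $\theta$, we have $\beta(D_j)=1$. The operator $D_j^*$ multiplies the monomial $v_av_{a'}e_l$ by $(\theta\alpha_a\alpha_{a'}/\alpha_l)^{n_j}$. This factor equals $1$ for $v_1^2e_k$ and tends to $0$ for every other monomial. Put $L'_{j,m}:=D\psi_m(y_j)D_j$. For fixed $m$, \eqref{eq:taylor} now gives
\[
 (L'_{j,m})^{-1}\bigl(g_{u_m}\circ g_e^{n_j}(x_j+L_jv)-\psi_m(y_j)\bigr)\to S_{\tau_m}(v)\quad(j\to\infty)
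\]
uniformly on bounded sets. Also $\limsup_j\beta(L'_{j,m})\le\beta(D\psi_m(0))$.

Let $m=m_j$ tend to infinity slowly enough. By \eqref{eq:tau}, these maps converge to $S_\tau$, and $\beta(L'_{j,m_j})\to0$. Lemma \ref{lem:transfer} gives $\Delta S_\tau(E)=S_\tau(\Delta E)\in\cT$. Hence $S_\tau(E)\in\cT$.

\subsection*{(iv) Invariance under tame automorphisms}
This step is a closure argument of a known kind (cf.\ \cite{AL,Edo}). Let $\cA$ be the semigroup of polynomial automorphisms of $F^k$ that map $\cT$ into itself. It contains the affine group. If $\Psi_t\in\cA$ and $\Psi_t^{\pm1}\to\Psi^{\pm1}$ locally uniformly, for a polynomial automorphism $\Psi$, then $\Psi\in\cA$.

We show by induction that $\sigma_m(z):=z+z_1^me_2$ lies in $\cA$ for all $m\ge2$. The linear conjugates of $\sigma_m$, which include $\sigma_m^{-1}$, then lie in $\cA$ too. The case $m=2$ is (iii). If $\sigma_m\in\cA$, then $\cA$ contains the commutator $\Psi$ of $\sigma_m$ and $z\mapsto z+z_2^2e_1$. We have
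\[
 \Psi(z)=z+H(z)+O(\|z\|^{m+2}),\qquad H(z)=\pm\bigl(2z_1^mz_2e_1-mz_1^{m-1}z_2^2e_2\bigr).
\]
The vector $H(e_1+e_2)$ is not parallel to $e_1+e_2$. After a linear conjugation, we may thus assume that $H(e_1)=e_2$. With $D_t=\diag(t,t^{m+1},\dots,t^{m+1})$, we get $D_t^{-1}\Psi^{\pm1}D_t\to\sigma_{m+1}^{\pm1}$ as $t\to0$. So $\sigma_{m+1}\in\cA$.

Every polynomial in $z_1,\dots,z_{k-1}$ is a linear combination of powers of linear forms. Hence $\cA$ contains all tame automorphisms.

\subsection*{(v) One explicit weak tangent}
Now let $w\in\cW$ and $A=Dg_w(x_w)$. By \eqref{eq:cauchy}, $A^{-n}(g_w^n-x_w)$ converges uniformly on $B$. The limit $\phi$ satisfies $D\phi(x_w)=I$ and $\phi\circ g_w=A\circ\phi$, and it extends to an embedding of $U$. The set $X:=\phi(J\setminus g_w(J))$ is compact and does not contain $0$. So, for some $c>0$,
\begin{equation}\label{eq:far}
 \|z\|\ge c/\|A^n\|\quad\text{for all }z\in A^{-n}X .
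\end{equation}
It follows that the increasing sets $A^{-n}\phi(J)$ converge to the closed set
\[
 E_0:=\phi(J)\cup\bigcup_{n\ge1}A^{-n}X .
\]
Since $\beta(A^n)\to0$, \eqref{eq:taylor} shows that the maps $v\mapsto A^{-n}\phi(x_w+A^nv)$ and their inverses tend to the identity. Thus $A^{-n}(J-x_w)\to E_0$, and $E_0\in\cT$.

By Lagrange interpolation, any two finite subsets of $F^k$ of the same cardinality are related by a tame automorphism. Since $E_0$ is infinite, (iv) shows that every finite set is contained in a member of $\cT$. Passing to a limit, we get $F^k\in\cT$.

\subsection*{(vi) Universality}
Assume $\dimB J<\nu/2$. Then $A^{-n}X$ is covered by $O(\|A^{-n}\|^{\nu/2})$ unit balls centered in it. Choose a linear form $\ell$ at random, for the Haar measure on the unit ball of the dual of $F^k$. For fixed $R$, the probability that $|\ell(z)|\le R+1$ is $O(\|z\|^{-\nu})$. By \eqref{eq:far}, the probability that $|\ell|\le R$ somewhere on $A^{-n}X$ is
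\[
 O\bigl(\|A^{-n}\|^{\nu/2}\|A^n\|^{\nu}\bigr)=O\bigl(\beta(A^n)^{\nu/2}\bigr),
\]
which is summable in $n$. By the Borel--Cantelli lemma, almost every $\ell$ is proper on $E_0$. Also, almost every $\ell$ is injective on a given countably infinite subset of $E_0$.

Fix such an $\ell$, and make it the first coordinate by a linear map. The set $\Sigma:=\ell(E_0)\subset F$ is closed and infinite, and its Hausdorff dimension is $<1$. Multiply the other coordinates by $\eta$ and let $\eta\to0$. By properness, we obtain $\Sigma\times\{0\}\in\cT$.

Let $P\in F[z]$ be non-constant. By (iv), the set $\{(P(z),\eta z,0,\dots,0):z\in\Sigma\}$ belongs to $\cT$ for $\eta\ne0$. Since $P$ is proper, letting $\eta\to0$ gives
\begin{equation}\label{eq:P}
 P(\Sigma)\times\{0\}\in\cT .
\end{equation}

Let $c_1,\dots,c_m\in F$. Choose $a\in F^*$ such that $|az^2|\ne1$ on $\Sigma$, and such that $\Sigma_0:=\{z\in\Sigma:|az^2|<1\}$ has at least $m$ points. Over $\bC$ this is possible because $\{|z|:z\in\Sigma\}$ has measure zero. Over $\bQ_p$, take a small $a$ of odd valuation. There is $\vartheta<1$ with $|az^2|\le\vartheta$ on $\Sigma_0$ and $|az^2|\ge1/\vartheta$ on $\Sigma\setminus\Sigma_0$.

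The compact set $\Sigma_0$ is totally disconnected, so it carries a locally constant function with image $\{c_1,\dots,c_m\}$. Approximate this function uniformly by a polynomial $P_0\in F[z]$. Over $\bC$ this is Runge's theorem, as $\bC\setminus\Sigma_0$ is connected; over $\bQ_p$ it is the $p$-adic Weierstrass theorem. As $n\to\infty$, the polynomials $P_0+(az^2)^n$ tend to $P_0$ uniformly on $\Sigma_0$, and to infinity uniformly on $\Sigma\setminus\Sigma_0$. By \eqref{eq:P}, $P_0(\Sigma_0)\times\{0\}\in\cT$. Improving the approximation, we get $\{c_1,\dots,c_m\}\times\{0\}\in\cT$.

By (iv), $\cT$ now contains every non-empty finite subset of $F^k$. Every non-empty closed set is a limit of these, so $J$ is universal.
\end{proof}

\section{Proofs of Theorems \ref{th:complex} and \ref{th:dense}}\label{sec:complex}

In this section $F=\bC$. Let $f_0\in\cS(U)$. After a translation, we assume $0\in U$. Consider the covering space of $\cS(U)$ on which the inverse branches are labelled, and let $\cP$ be a component of it containing a labelling of $f_0$.

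Call a non-empty word $w$ \emph{admissible} if $k=2$ or $|w|=1$. When $|w|=1$, we can vary $Dg_w(x_w)$ freely by post-composing $f$ with affine maps near the identity that fix $x_w$.

\subsection{The strongly expanding limit}\label{sec:limit}
For $f\in\cP$, write $A_i=Dg_i(0)$ and $\Gamma_i=\Gamma_{g_i}(0)$. We can choose $f\in\cP$ so that
\begin{equation}\label{eq:generic}
 \text{some }A_iA_j^{-1}\text{ is not scalar, and some }\Gamma_i-\Gamma_j\text{ is non-radial}.
\end{equation}
Indeed, these conditions are Zariski open among the endomorphisms for which $0$ is a regular value with all its preimages in $\bC^k$. They hold for the two inverse branches at $0$ of
\[
 z\mapsto\bigl(z_1^2-1,\ (z_1+2)z_2,\ z_3,\dots,z_k\bigr).
\]
For this map, the derivatives are $\diag(\frac12,\frac13,1,\dots,1)$ and $\diag(-\frac12,1,\dots,1)$, and the nonlinearities differ by $\frac23v_1v_2e_2$. So the conditions hold for generic nearby endomorphisms of degree $d$, and hence on a dense subset of $\End^k_d(\bC)$.

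Fix such an $f$, together with its $A_i$ and $\Gamma_i$. For $N\in\GL_k(\bC)$ and $t>0$, the map $f_{N,t}:=tN^{-1}\circ f$ has inverse branches $z\mapsto g_i(Nz/t)$. It lies in $\cS(U)$ whenever $N\overline U/t\subset\overline U$. This holds for $N=I$ and all $t\ge1$, and also for $N$ in a compact set and $t$ large. Since $\GL_k(\bC)$ is connected, $f_{N,t}\in\cP$ for large $t$.

For the branches of $f_{N,t}$, both $\beta$ and $\Gamma$ are $O(1/t)$. So, for a word $u=i_1\cdots i_n$ in these branches, \eqref{eq:chain} gives
\begin{equation}\label{eq:limit}
 t^nDg_u\to\rho_N(u):=A_{i_1}N\cdots A_{i_n}N,\qquad t\Gamma_{g_u}\to N^*\Gamma_{i_n}
\end{equation}
as $t\to\infty$. Both limits are uniform on $U$ and locally uniform in $N$. The second is also uniform in $u$.

Let $w$ be admissible. Then $\rho_N(w)$ has distinct eigenvalues for generic $N$. This is clear if $|w|=1$. If $k=2$, then
\begin{equation}\label{eq:nonconstant}
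 N\mapsto(\tr\rho_N(w))^2/\det\rho_N(w)\quad\text{is non-constant},
\end{equation}
since it tends to infinity as $N$ tends to a generic matrix of rank one. For large $t$, the eigenvalues of $Dg_w(x_w)$ are all of order $t^{-|w|}$, so they are non-resonant.

Let $\cP_w\subset\cP$ be the set where the eigenvalues of $Dg_w(x_w)$ are distinct and non-resonant. Locally only finitely many resonances are possible. So $\cP_w$ is the complement of a proper analytic subset of $\cP$, and it is connected and dense.

\subsection{Three generic conditions}
Fix an admissible word $w$. On $\cP_w$, let $h$ be the linearization of $g_w$ from \S\ref{sec:lin}. Locally, order the eigenvalues $\alpha_1,\dots,\alpha_k$ and choose a holomorphically varying eigenbasis. For a word $u$, let $\gamma$ be the matrix of $D(h\circ g_u)(x_w)$ in this basis, and put
\[
 \lambda:=(\alpha_2/\alpha_1,\dots,\alpha_k/\alpha_1),\qquad c:=\gamma_{11}\,(\gamma^{-1})_{11}.
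\]

\begin{lemma}\label{lem:generic}
There are a word $u$ and a letter $i$ such that, near each point of $\cP_w$ and for a suitable ordering of the eigenvalues, the following hold outside a proper analytic subset.
\begin{itemize}
\item[(G1)] All entries of $\gamma$ and $\gamma^{-1}$, and all principal minors of $\gamma$, are non-zero.
\item[(G2)] The map $(\lambda,c)$ is a submersion to $\bC^k$.
\item[(G3)] $\Gamma_{h\circ g_i}(x_w)-\Gamma_h(x_w)$ is non-radial.
\end{itemize}
\end{lemma}

\begin{proof}
By analytic continuation in $\cP_w$, it is enough to verify the conditions at one map $f_{N,t}$. For large $t$, we have $h=\lim_nDg_w(x_w)^{-n}(g_w^n-x_w)$. By \eqref{eq:limit}, $t\Gamma_h\to N^*\Gamma_j$, where $j$ is the last letter of $w$. Consequently $Dh\to I$ on $U$ and $t\Gamma_{h\circ g_i}\to N^*\Gamma_i$. By \eqref{eq:generic}, condition (G3) holds for a suitable $i$ and all large $t$.

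It remains to verify (G1) and (G2) for the limiting matrices $\rho_N(w)$ and $\rho_N(u)$, with $N$ as the parameter. They then hold for large $t$ by the Cauchy estimates.

\emph{The case $w=j$ of one letter.} Choose a letter $u=j'$ such that $R=A_{j'}A_j^{-1}$ is not scalar. Write $A_jN=P\Lambda P^{-1}$ with $\Lambda$ diagonal, and regard $P$ and $\Lambda$ as free. Then $\gamma=(P^{-1}RP)\Lambda$.

No diagonal entry or principal minor of $P^{-1}R^{\pm1}P$ vanishes identically in $P$, as we see by making $R$ triangular. No off-diagonal entry does either, since $R$ is not scalar. The function $c$ depends only on $P$. It equals $1$ when $P^{-1}RP$ is triangular, and $0$ when the basis begins with vectors $v,Rv$. Since $\lambda$ depends only on $\Lambda$, conditions (G1) and (G2) hold for generic $N$.

\emph{The case $k=2$.} Take letters $j,j'$ as above, and denote the functions attached to them by $(\lambda',c')$. Choose a generic $N_0$ at which the conclusions of the previous case hold and the eigenvalues of $\rho_{N_0}(j)$ have different moduli. By \eqref{eq:nonconstant}, we may also assume that the function $\lambda$ attached to $w$ is a submersion at $N_0$.

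For $N$ near $N_0$, the image of $\rho_N$ is Zariski dense in $\PGL_2(\bC)$. Indeed, its Zariski closure is a group containing a maximal torus, and also a conjugate torus with different fixed points on $\bP^1$.

The local fiber of $\lambda$ through $N_0$ has codimension one, while that of $(\lambda',c')$ has codimension two. So the former contains a nearby $N_1$ for which $\rho_{N_1}$ is not conjugate to $\rho_{N_0}$ in $\PGL_2(\bC)$. This group is simple, and its algebraic automorphisms are inner. By Goursat's lemma, $(\rho_{N_0},\rho_{N_1})$ has Zariski dense image in $\PGL_2(\bC)^2$.

We can therefore choose $u$ such that (G1) holds at $N_0$ and $c(N_0)\ne c(N_1)$. Then $c$ is non-constant on the local fiber of $\lambda$. So (G1) and (G2) hold for generic $N$ near $N_0$.
\end{proof}

\subsection{A dense semigroup}
Let $T\subset\PGL_k(\bC)$ be the image of the group of diagonal unitary matrices.

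\begin{lemma}\label{lem:semigroup}
If $\gamma\in\GL_k(\bC)$ satisfies \textup{(G1)} and $c=\gamma_{11}(\gamma^{-1})_{11}\notin\bR$, then there is an invertible diagonal matrix $D$ such that $T$ and $[D\gamma]$ generate a dense subsemigroup of $\PGL_k(\bC)$.
\end{lemma}

\begin{proof}
We use Friedland's theorem \cite{Friedland}: if all principal minors of $\gamma$ are non-zero, then $D\gamma$ has any prescribed spectrum for a suitable diagonal $D$. Choose $D$ so that the eigenvalues of $M:=D\gamma$ are the $k$-th roots of unity. Then $M$ has finite order, so the closure of the semigroup is a Lie subgroup.

Its real Lie algebra $\mathfrak h\subset\mathfrak{pgl}_k(\bC)$ contains the imaginary diagonal matrices. It also contains $\sqrt{-1}\,\Pi$, where $\Pi=ME_{11}M^{-1}$ and $E_{11}=e_1e_1^*$. All entries of $\Pi$ are non-zero, and $\Pi_{11}=c$. By the root space decomposition, $\mathfrak h+\sqrt{-1}\,\mathfrak h=\mathfrak{pgl}_k(\bC)$. Hence $\mathfrak h\cap\sqrt{-1}\,\mathfrak h$ is an ideal, and $\mathfrak h$ is either the whole algebra or a real form.

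On a real form, the Killing form $2k\tr(XY)-2\tr X\tr Y$ is real. Its value on $\sqrt{-1}\,E_{11}$ and $\sqrt{-1}\,\Pi$ is $2-2kc\notin\bR$. So $\mathfrak h$ is the whole algebra.
\end{proof}

\subsection{Proof of Theorem \ref{th:dense}}
Let $\cO$ be the set of maps in $\cS(U)$ whose inverse branches admit a steering family and a pinched word. It is open, and Theorem \ref{th:criterion} gives (1) and (2) on it. We must show that $f_0\in\overline{\cO}$.

Let $w$ and $e$ be the admissible words given by the first and the second cycle. The word $e$ is pinched on an open dense subset of a neighborhood of $f_0$. If $|e|=1$, this holds because its derivative varies freely. If $k=2$, it holds because $\cP_e$ is dense. It thus suffices to find maps arbitrarily close to $f_0$ that have a steering family.

\subsection*{(i) A generic map with equal moduli}
Arbitrarily close to $f_0$ there is a map at which the eigenvalues of $Dg_w(x_w)$ are distinct and of equal modulus, and $\lambda$ is a submersion. This is clear if $|w|=1$. If $k=2$, the function $\tr^2/\det=\lambda+2+\lambda^{-1}$ is non-constant on $\cP$ by \eqref{eq:nonconstant}, and its value at $f_0$ lies in $[0,4]$. Restricting it to a small disk on which it is non-constant, we find nearby non-critical points with values in $(0,4)$.

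Such a map lies in $\cP_w$. Near it, the set where all moduli are equal is, in holomorphic coordinates, the product of a ball and an open piece of $(S^1)^{k-1}$. No proper analytic subset contains an open piece of this set. So it contains nearby points satisfying (G1)--(G3). Using (G2), we move to a map $f_*$ in this set at which, in addition, $c\notin\bR$ and $\lambda_*:=\lambda(f_*)$ generates a dense subgroup of $(S^1)^{k-1}$.

From now on, $x_w$, $h$ and $\gamma$ refer to $f_*$, and matrices are identified with linear maps through its eigenbasis. Take $D$ from Lemma \ref{lem:semigroup}, and write $[D]=[\diag(1,\exp\xi)]$ with $\xi\in\bC^{k-1}$.

\subsection*{(ii) Realizing the semigroup}
Since $\lambda$ is a submersion, there are $f_j\to f_*$ with
\[
 \lambda(f_j)=\lambda_*\exp(\xi/j).
\]
Let $\Lambda_j$ be the derivative of $g_w$ at its fixed point for $f_j$, and let $h_j\to h$ be the linearization. The powers $\lambda_*^n$, with $n$ in any interval of length $\sqrt j$, become dense in $(S^1)^{k-1}$ as $j\to\infty$. Use the intervals $[\sqrt j,2\sqrt j]$ and $[j,j+\sqrt j]$. We find that every $\Theta\in T\cup T[D]$ is a limit of $[\Lambda_j^{n(j)}]$ for some $n(j)\to\infty$.

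Every element of the semigroup in Lemma \ref{lem:semigroup} has the form
\[
 \Theta=\Theta_1[\gamma]\Theta_2[\gamma]\cdots[\gamma]\Theta_r,\qquad\Theta_l\in T\cup T[D].
\]
Choose exponents $n_l(j)$ for the $\Theta_l$, and form the words
\[
 w_{\Theta,j}:=w^{n_1(j)}\,u\,w^{n_2(j)}\,u\cdots u\,w^{n_r(j)} .
\]
We claim that the corresponding branches for $f_j$ satisfy
\begin{equation}\label{eq:form}
 g_{w_{\Theta,j}}=y_j+L_j\circ\phi_j,\qquad y_j\to x_w,\quad L_j\to0,\quad[L_j]\to\Theta,\quad\phi_j\to h,
\end{equation}
where the last limit is locally uniform on $U$.

Note that such $L_j$ have bounded $\kappa$, so $\beta(L_j)\to0$. For $r=1$, the claim follows from $g_w^n=h_j^{-1}\circ\Lambda_j^n\circ h_j$ and from \eqref{eq:taylor} applied to $h_j^{-1}$ at $0$. To pass from $r$ to $r+1$, compose on the left with $h_j\circ g_u$, then with $\Lambda_j^{n(j)}$, and then with $h_j^{-1}$. By \eqref{eq:taylor}, the first map multiplies $L_j$ by a matrix tending to $\gamma$ and changes $\phi_j$ by $o(1)$. The second is linear and sends the base point towards $0$. The third multiplies $L_j$ by a matrix tending to $I$ and again changes $\phi_j$ by $o(1)$. This proves the claim.

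The words $w_{1,j}\,i$, with $i$ as in (G3) and $\Theta=1$, satisfy \eqref{eq:form} with $h\circ g_i$ in place of $h$.

\subsection*{(iii) The steering family}
By density and compactness, there is a finite subset $\Xi\ni1$ of the semigroup that meets $V\omega$ for every $\omega\in\Omega$. Fix a closed ball $B_0\subset U$ centered at $x_w$. Fix $C$ larger than $\sup_{B_0}\|(D\phi)^{-1}\|\cdot\sup_{B_0}\|D^2\phi\|$ for both $\phi=h$ and $\phi=h\circ g_i$. Take a unit flag $(v_0,\ell_0)$ witnessing (G3). Then choose a concentric ball $B\subset B_0$ so small that
\begin{itemize}
\item $C\diam B<\varepsilon_0$;
\item for each $\omega\in\Omega$, some $\Theta\in\Xi$ satisfies $\Theta[Dh(x)]\in V\omega$ for all $x\in B$;
\item $\ell_0\bigl(\Gamma_{h\circ g_i}(x)(v_0)-\Gamma_h(x)(v_0)\bigr)\ne0$ for all $x\in B$.
\end{itemize}
Let $\cW_j:=\{w_{\Theta,j}:\Theta\in\Xi\}\cup\{w_{1,j}\,i\}$. Post-composition with an affine map changes neither $\Gamma$ nor the two displayed inequalities of (S1). So \eqref{eq:form} shows that, for large $j$, (S1) holds with this $C$ and with $b=b_j\to0$. Conditions (S2) and (S3) follow from the last two properties of $B$. Thus $\cW_j$ is a steering family for $f_j$. Since $f_j\to f_*$, and $f_*$ is arbitrarily close to $f_0$, the theorem follows. \qed

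\subsection{Proof of Theorem \ref{th:complex}}
We may assume $\sigma<1$. Put $\mathbf 1=(1,\dots,1)$, and take powers of vectors coordinatewise. The matrix $N_0:=(e_1+e_2)(e_1^*-e_2^*)$ has rank one and square zero. For $\varepsilon,\eta\in(0,1)$, let
\[
 f_0(z):=\mathbf 1+N^{-1}(z^d-\mathbf 1),\qquad N:=\varepsilon(N_0+\eta I).
\]
This map extends to an element of $\End^k_d(\bC)$. Let $U$ be the polydisk of radius $2$. For small $\varepsilon$, we have $f_0\in\cS(U)$, with inverse branches
\[
 g_\zeta(z)=\zeta\bigl(\mathbf 1+N(z-\mathbf 1)\bigr)^{1/d}.
\]
Here $\zeta$ ranges over the diagonal matrices of $d$-th roots of unity. The branches have Lipschitz constants $O(\varepsilon)$, uniformly in $\eta$. For small $\varepsilon$, it follows that $\dimB J(f)<\sigma$ for all $f$ near $f_0$.

The branch $g_I$ fixes $\mathbf 1$, and all eigenvalues of $Dg_I(\mathbf 1)=N/d$ are equal.

Now take $\zeta=\diag(\zeta_1,1,\dots,1)$ with $\zeta_1\ne1$. The derivative of $g_\zeta$ at its fixed point is $DN/d$, where $D=\zeta+O(\varepsilon)$ is diagonal. Fix a small $\varepsilon$ and let $\eta\to0$. This derivative tends to a matrix of rank one with trace $\varepsilon(\zeta_1-1+O(\varepsilon))/d\ne0$. So one eigenvalue stays away from $0$, and the others tend to $0$.

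For small $\eta$, the two fixed points therefore satisfy the hypotheses of Theorem \ref{th:dense}. Its conclusion (2) finishes the proof. \qed

\section{Proof of Theorem \ref{th:padic}}\label{sec:padic}

Let $F=\bQ_p$. We construct a polynomial map with a steering family and a pinched word directly.

\subsection*{(i) The linear data}
Let $N=I-2v\ell$, where $v$ is the column $(1,\dots,1)$ and $\ell$ is the row $(-1,\dots,-1,k)$. Then $N\in\GL_k(\bZ)$ and $N^2=I$. All entries and all principal minors of $N$ are non-zero.

The products of matrices $DN$, with $D$ diagonal and invertible, form the group generated by $N$ and the diagonal matrices. This group is dense in $\GL_k(\bQ_p)$. Indeed, the Lie algebra of its closure contains the diagonal matrices and $NE_{11}N$, so it is $\mathfrak{gl}_k(\bQ_p)$ and the closure is open. Conjugating elementary matrices near $I$ by diagonal matrices then gives all elementary matrices.

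So there are a finite set $\Xi\subset\bQ_p^*$ and finitely many products of matrices $DN$, with the entries of each $D$ in $\Xi$, whose classes meet every $V\omega$ with $\omega\in\Omega$. Enlarge $\Xi$ so that $\#\Xi\ge2$, and so that it contains $a_2,\dots,a_k$ with all ratios $|a_l/a_{l+1}|$ large in terms of $N$. Put $d_0:=2\#\Xi+3$, and let $d\ge d_0$.

\subsection*{(ii) The map}
Choose a monic polynomial $R_1$ of degree $d-d_0$ with distinct non-zero roots in $\bZ_p$. Choose further distinct non-zero points $c_a\in\bZ_p$ for $a\in\Xi$, and put
\[
 r_a:=c_a^3R_1(c_a)\prod_{a'\ne a}(c_a-c_{a'})^2 .
\]
By taking one $c_a$ close to $0$, we arrange that the numbers $a^2r_a$ are not all equal. For a small cube $\varepsilon\in\bQ_p^*$, let
\[
 R(x):=x^3R_1(x)\prod_{a\in\Xi}(x-c_a)\Bigl(x-c_a+\frac{\varepsilon}{ar_a}\Bigr).
\]
As $\varepsilon\to0$,
\begin{equation}\label{eq:jets}
 \frac{\varepsilon}{R'(c_a)}\to a,\qquad\frac{\varepsilon^2R''(c_a)}{2R'(c_a)^2}\to a^2r_a .
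\end{equation}
We fix $\varepsilon$ small enough for the approximations used below, and then take $n$ large. Put $\delta=p^{6n}$ and $t=p^{21n}$, and define
\[
 q(x):=\frac{x^2-\delta^2}{x^2}R(x),\qquad f(z):=t^{-1}N\bigl(q(z_1),\dots,q(z_k)\bigr).
\]
The polynomial $q$ has $d$ simple roots in $\bZ_p$, and $f$ extends to an element of $\End_d^k(\bQ_p)$. Constants below do not depend on $n$.

Consider the inverse branches of $q$ near the value $0$. At the non-zero roots of $R$, they are defined on a fixed disk and converge to those of $R$ as $n\to\infty$. For the other three roots, note that $\delta^{-3}q(\delta y)$ converges to a non-zero multiple of $y(y^2-1)$. So the branches at $0,\pm\delta$ are defined on a disk of radius $\asymp|\delta|^3$, and their derivatives have size $\asymp|\delta|^{-2}$.

Since $|t|=o(|\delta|^3)$, the map $f$ has $d^k$ inverse branches on the unit polydisk $U$. They are
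\[
 g(z)=\Phi(tNz),\qquad\Phi=\phi_1\times\dots\times\phi_k,
\]
where each $\phi_l$ is a branch of $q^{-1}$. They form a Cantor system with Lipschitz constants $O(p^{-9n})$.

\subsection*{(iii) A steering family}
Take $B=U$, and consider the branches whose roots are all among the $c_a$. By \eqref{eq:jets}, such a branch has derivative $(t/\varepsilon)D'N$, where $D'$ is as close as we wish to the diagonal matrix $D$ of the corresponding elements $a\in\Xi$. The number $t/\varepsilon$ is a cube. So the words corresponding to the products chosen in (i) satisfy (S2).

By \eqref{eq:jets}, there are $a,a'\in\Xi$ such that $R''/(R')^2$ takes different values at $c_a$ and $c_{a'}$. Add to our words two such branches that differ only in their first root, which is $c_a$ for one and $c_{a'}$ for the other. All these words have bounded length, so (S1) holds with $b,C=O(|t|)$.

For a branch $\phi$ of $q^{-1}$, we have $\phi''/\phi'=-(q''/(q')^2)\circ\phi$. So the nonlinearities of the two added branches differ by
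\[
 t\bigl(c\,N^*(v_1^2e_1)+o(1)\bigr)
\]
for a constant $c\ne0$. The quadratic map $N^*(v_1^2e_1)$ is non-radial over $\bQ_p$, while $4bC=O(|t|^2)$. So (S3) holds for large $n$.

\subsection*{(iv) A pinched word}
Take the branch with roots $(0,c_{a_2},\dots,c_{a_k})$. Its derivative at its fixed point is $t\diag(\delta_1,\dots,\delta_k)N$, where $|\delta_1|\asymp p^{12n}$ and $|\delta_l|=|a_l/\varepsilon|$ for $l\ge2$.

All ratios $|\delta_l/\delta_{l+1}|$ are large. Hence each coefficient of the characteristic polynomial is dominated by the term containing a leading principal minor of $N$. The Newton polygon shows that the eigenvalues have distinct absolute values, with
\[
 |\alpha_1|\asymp p^{-9n},\qquad|\alpha_l|\asymp p^{-21n}\quad(l\ge2).
\]
A product of two or more eigenvalues has size $\asymp p^{-18n}$ or $O(p^{-27n})$. So, for large $n$, there is no resonance and $|\alpha_k|<|\alpha_1|^2$. The branch is pinched.

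\subsection*{(v) Conclusion}
Fix $n$ large. If $\tilde f\in\End^k_d(\bQ_p)$ is close to $f$, then $\tilde f\circ g$ is close to the identity on $U$ for each branch $g$. Thus $\tilde f$ has the $d^k$ inverse branches $g\circ(\tilde f\circ g)^{-1}$ on $U$, close to those of $f$. They still form a Cantor system with a steering family and a pinched word.

By \eqref{eq:mu}, $\mu_{\tilde f}$ is the uniform Bernoulli measure on the attractor. So this attractor is $J(\tilde f)$. The measure is not a Dirac mass, so $\tilde f$ has no potentially good reduction. The Lipschitz bound in (ii) gives $\dimB J(\tilde f)<\min\{\sigma,\frac12\}$ if $n$ was chosen large enough. By Theorem \ref{th:criterion}, $J(\tilde f)$ is universal. \qed

\section{A sufficient condition for uniform perfectness}\label{sec:up}

The following consequence of standard distortion arguments explains the role of the two cycles in Theorem \ref{th:dense}. Condition (a) is bunching. Condition (b) holds when the derivative cocycle has a dominated splitting whose least expanded bundle is a line bundle, since each norm is then comparable to the norm on that bundle.

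\begin{proposition}\label{prop:up}
Let $f\in\cS(U)$ and $J=J(f)$. Then $J$ is uniformly perfect if one of the following holds.
\begin{itemize}
\item[(a)] For some $n$, we have $\beta(Dg_u(x))<1$ for all $x\in J$ and all words $u$ of length $n$.
\item[(b)] For some $c>0$, we have $\|Dg_{uu'}(x)\|\ge c\|Dg_u(g_{u'}(x))\|\,\|Dg_{u'}(x)\|$ for all $x\in J$ and all words $u,u'$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x\in J$. We first show that $\sup_U\|Dg_u\|\le C\|Dg_u(x)\|$ with $C$ independent of $u$. Let $y\in U$. Under successive branches, the images of $x$ and $y$ approach each other exponentially fast.

In case (a), replace $n$ by a multiple so that $\beta<\frac12$. Discard a bounded number of initial branches, so that the two points are close. The computation of Lemma \ref{lem:distortion}, applied to blocks of length $n$, then gives the bound.

In case (b), write the $m$-th derivative along the orbit of $y$ as the one along the orbit of $x$ times $I+\eta_m$. The sum $\sum_m\|\eta_m\|$ is uniformly bounded. Expanding the product and using (b), we get
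\[
 \|Dg_u(y)\|\le\|Dg_u(x)\|\prod_m\bigl(1+\|\eta_m\|/c\bigr).
\]

In both cases, the maps $(g_u-g_u(x))/\|Dg_u(x)\|$ form a bounded family on $U$ whose limits are non-constant. No limit is constant on a set $g_i(J)$, because $\mu_f$ gives no mass to pluripolar sets \cite{DS}. By compactness, there is $c'>0$ with $\diam g_{ui}(J)\ge c'\diam g_u(J)$ for all $u$ and $i$.

Given $y\in J$ and $0<r<\diam J$, take the shortest word $u$ with $y\in g_u(J)$ and $\diam g_u(J)\le r$. Then $g_u(J)$ contains a point whose distance from $y$ lies between $c'r/2$ and $r$.
\end{proof}

Finally, let $f\in\cS(U)$ with $0\in U$. The path $tf$, $t\ge1$, stays in $\cS(U)$, and $tf$ satisfies (a) for large $t$. So every map in Theorem \ref{th:complex} is joined, within the shift locus, to a map with a uniformly perfect Julia set. The two maps are topologically conjugate on their Julia sets. However, the two sets admit no quasisymmetric homeomorphism, since such a homeomorphism preserves uniform perfectness.

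\end{document}
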